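\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}[1]{\left(#1\right)}
\newcommand{\hall}[1]{H^{#1}_{\mathrm{all}}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\clspan}{\overline{\mathrm{span}}}

\title[Universality of $H^p$ on an infinite polydisc]{Universality of Hoeffding subspaces and of $H^p$ on an infinite polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
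\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\begin{abstract}
We prove that for $1\le p<\infty$ every subspace of $\ell^p_N$, together with its ambient space, is an almost isometric retract of the pair $H^p\subset L^p$ on $\T^\N$, and also of the Hoeffding subspaces of large order. Consequently, $L^1/H^1$ on the infinite polydisc contains almost contractively complemented copies of all finite-dimensional normed spaces, so it has no finite cotype and fails Grothendieck's theorem. We also deduce that the dual of $H^1\p{\T^\N}$ fails the approximation property.
\end{abstract}
\maketitle

\section{Introduction}
Scalars are complex, $\T=\R/\Z$, and finite sets carry the uniform probability measure. For $I\subseteq\N$ and $1\le p<\infty$, the Hoeffding subspaces and the Hardy space are the following subspaces of $L^p\p{\T^I}$:
\begin{align}
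U^p_m\p{\T^I}&=\clspan\left\{\e^{2\pi i\langle n,t\rangle}:|\supp n|=m\right\},\\
\hall{p}\p{\T^I}&=\clspan\left\{\e^{2\pi i\langle n,t\rangle}:n_j\ge0\text{ for all }j\in I\right\}.
\end{align}
Thus $U^p_m\p{\T^m}$ consists of the functions of mean zero in every variable, and $\hall{p}=\hall{1}\cap L^p$. Bohr's correspondence identifies $\hall{p}\p{\T^\N}$ with the Hardy space of Dirichlet series.

Bourgain's theorem on $L^1(\T)/H^1(\T)$ was carried over to finite polydiscs by Xu. Rzeszut extended it to Hoeffding subspaces, as an application of his disjointification inequalities.

\begin{thm}[Bourgain \cite{Bo}, Xu \cite{Xu}, Rzeszut \cite{R1,R2}]\label{known}
Let $Y$ be one of the spaces
\beq\label{eq:three} \hall{1}\p{\T^m},\qquad U^1_m\p{\T^\N},\qquad \p{U^1_m\cap\hall{1}}\p{\T^\N}.\eeq
Then $L^1/Y$ has cotype $2$ and satisfies Grothendieck's theorem, that is, all bounded operators from $L^1/Y$ to $\ell^2$ are $1$-summing.
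\end{thm}

The proofs give constants depending on $m$. They leave open whether this dependence is necessary, and whether the theorem holds for the whole space $\hall{1}\p{\T^\N}$. We answer both questions by determining the finite-dimensional structure of these spaces. Call $E$ a \emph{$\lambda$-summand} of a Banach space $Z$ if there are operators $J:E\to Z$ and $R:Z\to E$ with $RJ=\id$ and $\|J\|\|R\|\le\lambda$.

\begin{thm}\label{intro}
Let $1\le p<\infty$ and $\varepsilon>0$.
\begin{enumerate}
\item[(i)] Every finite-dimensional subspace of $L^p$ is a $(1+\varepsilon)$-summand of $\hall{p}\p{\T^\N}$.
\item[(ii)] Every finite-dimensional normed space is a $(1+\varepsilon)$-summand of $L^1\p{\T^\N}/\hall{1}\p{\T^\N}$. This quotient has no finite cotype and fails Grothendieck's theorem. In all three cases of Theorem \ref{known}, both constants tend to infinity with $m$.
\item[(iii)] The dual of $\hall{1}\p{\T^\N}$ fails the approximation property. For $p\ne2$, the space $\hall{p}\p{\T^\N}$ fails the uniform approximation property.
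\end{enumerate}
\end{thm}

All of this follows from our main result, Theorem \ref{main}. It says that an arbitrary subspace $X\subseteq L^p(\Omega)$, with $\Omega$ finite, is an almost isometric retract of $\hall{p}\subseteq L^p$ as a \emph{pair} of spaces. The same two operators serve all $p$ in a prescribed bounded range and all Banach spaces of values.

Some differences between finitely and infinitely many variables were known before. Bayart and Masty\l o \cite{BM} showed that the spaces $\hall{p}\p{\T^\N}$ do not form an interpolation scale, and Andersson \cite{An} constructed operators bounded for exactly two prescribed exponents; see also \cite{LW}. This does not decide (ii), since the interpolation property used in \cite{Xu,R1,R2} is only a sufficient condition. The closest result to (i) that we know is the theorem of Ma, Lu and Zu \cite{MLZ} that $\hall{p}\p{\T^\N}$ has local unconditional structure only for $p=2$. It can be recovered from (i), because for $p\ne2$ there are subspaces of $L^p$ without this structure \cite{KT}. Part (iii) should be compared with the theorem of Jones \cite{Jon} that in one variable $H^1$ and its dual have the uniform approximation property.

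One special case is immediate and shows what has to be done. Let $G$ be a finite abelian group and let $X$ be spanned by all its characters except $\gamma_1,\ldots,\gamma_m$. Put
\beq Jg\p{x_1,\ldots,x_m}=g\p{x_1+\ldots+x_m}\prod_j\overline{\gamma_j\p{x_j}}.\eeq
If $g\in X$, then $Jg$ has mean zero in every variable, while $J\gamma_j$ does not depend on $x_j$. So $J$ and $J^*$ exhibit $X$ as a retract of the top Hoeffding subspace on $G^m$.

Two things are missing. The first is analyticity. We obtain it approximately, by producing in one variable a small defect of analyticity which is much larger for the characters outside $X$ than for those in $X$, and then taking a tensor power. Amplification by tensor powers is a familiar device on $\T^\N$, see e.g.\ \cite{OS}. Finite abelian groups also figure in \cite{MLZ}, and we claim no priority for their use here.

The second is that a general $X$ has no symmetries. We create them by tensoring with many copies of a basis of $X$, after which membership in $X$ can be tested by antisymmetrizing $\dim X+1$ variables. This step was suggested by rank tests in quantum information theory, see \cite{OW}.

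Section 2 contains a criterion for being a retract and two lemmas on analytic functions. The main theorem is proved in Section 3. Theorem \ref{intro} and a consequence for interpolation are derived in Section 4.

\section{Approximate retracts}
We write $\E$ for the integral over a probability space and $\langle f,g\rangle=\E f\bar g$. For $1\le q\le\infty$ and a finite rank operator $T$ between function spaces, put
\beq \|T\|_{[q]}=\sup\left\|T\otimes\id_B:L^p(B)\to L^p(B)\right\|,\eeq
where the supremum is over $1\le p\le q$ and all Banach spaces $B$. This norm is submultiplicative, and
\beq\label{eq:rankone} \left\|f\mapsto\langle f,v\rangle y\right\|_{[q]}\le\|v\|_\infty\|y\|_q.\eeq

Let $\Omega$ be a finite set and $S$ a probability space, and let $X\subseteq\CC^\Omega$ and $Y_0\subseteq Y_1\subseteq L^1(S)$ be linear subspaces. We call $X$ an \emph{$(\varepsilon,q)$-retract} of $\p{Y_0,Y_1}$ if there are operators $J:\CC^\Omega\to L^q(S)$ and $R:L^1(S)\to\CC^\Omega$ such that
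\beq RJ=\id,\qquad JX\subseteq Y_0,\qquad RY_1\subseteq X,\qquad \|J\|_{[q]},\|R\|_{[q]}\le1+\varepsilon.\eeq
If $Y_0=Y_1=Y$, we speak of a retract of $Y$. Retractions can be composed, and the constants $1+\varepsilon$ then multiply.

We will build them from \emph{substitutions}, by which we mean operators
\beq J_0g=\theta\cdot(g\circ\pi),\eeq
where $|\theta|=1$ on $S$ and $\pi:S\to\Omega$ preserves measure. Put $N=|\Omega|$ and $k=\dim X$, and let $g_1,\ldots,g_N$ be an orthonormal basis of $L^2(\Omega)$ whose first $k$ elements span $X$. Roughly speaking, $J_0g_a$ should be close to $Y_0$ for $a\le k$, and close to the annihilator of $Y_1$ for $a>k$. To include $p=1$, the second approximation has to be uniform. This is achieved by a cut-off.

\begin{lem}\label{criterion}
For any $N$ and $\varepsilon>0$ there is $\delta>0$ with the following property. Let $S=S_0\times S_1\times\ldots\times S_n$ be a product of probability spaces and let $J_0$ be a substitution. Assume that
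\begin{enumerate}
\item[(a)] for each $a\le k$ there is $y_a\in Y_0$ with $\|y_a-J_0g_a\|_q\le\delta$.
\end{enumerate}
Let $w_{a,j}$, for $a>k$ and $1\le j\le n$, be bounded functions on $S$. Let $\phi_j$ be bounded functions from $S_j$ to a Euclidean space, and put $\Phi(x)=\sum_{j=1}^n\phi_j\p{x_j}$. Assume that for each $a>k$:
\begin{enumerate}
\item[(b)] $bw_{a,j}\perp Y_1$ for every bounded $b$ which depends neither on $x_0$ nor on $x_j$;
\item[(c)] $\big|J_0g_a-\sum_jw_{a,j}\big|\le|\Phi|$;
\item[(d)] $\E|\Phi|\le\delta^2$ and $\sum_j\|w_{a,j}\|_\infty\|\phi_j\|_\infty\le\delta^2$.
\end{enumerate}
Then $X$ is an $(\varepsilon,q)$-retract of $\p{Y_0,Y_1}$.
\end{lem}
\begin{proof}
If $k=N$, we take all $\phi_j=0$. Define
\beq \kappa=\p{1-\frac{|\Phi|}{\delta}}_+,\qquad \kappa_j=\p{1-\frac{|\Phi-\phi_j|}{\delta}}_+,\qquad v_a=\sum_j\kappa_jw_{a,j}\quad(a>k).\eeq
Then $0\le\kappa\le1$ and $\E\kappa\ge1-\delta$. By (b), $v_a\perp Y_1$. Since $|\kappa_j-\kappa|\le\|\phi_j\|_\infty/\delta$, conditions (c) and (d) give
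\beq |v_a-\kappa J_0g_a|\le\sum_j|\kappa_j-\kappa||w_{a,j}|+\kappa|\Phi|\le2\delta.\eeq
Complete the two families by $y_a=J_0g_a$ for $a>k$ and $v_a=\kappa J_0g_a$ for $a\le k$, and put
\beq Jg=\sum_{a=1}^N\langle g,g_a\rangle y_a,\qquad R_1f=\sum_{a=1}^N\langle f,v_a\rangle g_a.\eeq
Clearly $JX\subseteq Y_0$ and $R_1Y_1\subseteq X$. We compare $R_1$ with
\beq R_0f(\omega)=\sum_{a=1}^N\langle f,\kappa J_0g_a\rangle g_a(\omega)=\E\p{\kappa\bar\theta f\mid\pi=\omega}.\eeq
We have $\|J_0\|_{[q]},\|R_0\|_{[q]}\le1$. By \eqref{eq:rankone} and $\|g_a\|_\infty\le N^{1/2}$,
\beq \|J-J_0\|_{[q]}\le N^{3/2}\delta,\qquad\|R_1-R_0\|_{[q]}\le2N^{3/2}\delta.\eeq
The operator $R_0J_0$ is the multiplication by $\E(\kappa\mid\pi=\omega)\in[1-N\delta,1]$. Hence $A=R_1J$ satisfies $\|A-\id\|_{[q]}\lesssim_N\delta$ for $\delta\le1$. For small $\delta$ it is invertible, with $\|A^{-1}-\id\|_{[q]}\lesssim_N\delta$. Moreover $AX\subseteq R_1Y_0\subseteq X$, so $A^{-1}X=X$ by finite dimensionality. It remains to take $R=A^{-1}R_1$.
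\end{proof}

Let $z=\e^{2\pi it}$, and let $P$ be the projection onto the frequencies $\le0$ on $\T$. It is bounded on $L^r(\T)$ for $1<r<\infty$, and $Pf=0$ means that $f$ is analytic and of mean zero.

\begin{lem}\label{defect}
Let $G$ be a finite abelian group, $\Lambda\subseteq\widehat G$, and let $\pi_1:\T\to G$ be a map whose fibres are arcs of length $1/|G|$. For any $2\le r<\infty$ and $\sigma>0$ there are $0<\eta\le1$ and a unimodular function $h$ on $\T$ such that the functions $h_\gamma=h\cdot\p{\gamma\circ\pi_1}$ satisfy
\beq \left\|Ph_\gamma-\eta\one_{\gamma\notin\Lambda}\right\|_r\le\sigma\eta\qquad\text{for all }\gamma\in\widehat G.\eeq
\end{lem}
\begin{proof}
For any arc $I$, the functions $Pu$ with $u$ bounded and supported in $I$ are dense in $PL^r$. Indeed, if $\psi\in L^{r'}$ annihilates them, then $P\psi$ vanishes on $I$. The conjugate of $P\psi$ belongs to $H^1(\T)$, so $P\psi=0$ by the boundary uniqueness theorem. Thus $\psi$ annihilates $PL^r$.

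For $s\in G$ put $c_s=|G|^{-1}\sum_{\gamma\notin\Lambda}\overline{\gamma(s)}$, so that $\sum_sc_s\gamma(s)=\one_{\gamma\notin\Lambda}$. Choose bounded $u_s$ supported in $\pi_1^{-1}(s)$ with $\|Pu_s-c_s\|_r\le\sigma/(3|G|)$. Then $u=\sum_su_s$ satisfies
\beq\label{eq:u} \left\|P\p{u\cdot\p{\gamma\circ\pi_1}}-\one_{\gamma\notin\Lambda}\right\|_r\le\sigma/3.\eeq
Define
\beq h=z^M\exp\p{\eta\p{z^{-M}u-z^M\bar u}}.\eeq
The exponent is purely imaginary, so $|h|=1$ and
\beq h=\eta u+z^M-\eta z^{2M}\bar u+\rho,\qquad|\rho|\le2\eta^2\|u\|_\infty^2.\eeq
First fix $\eta$ so small that the contribution of $\rho$ to each $Ph_\gamma$ has norm at most $\sigma\eta/3$, whatever $M$ is. For $f\in L^r$ we have $\|P(z^Mf)\|_r\to0$ as $M\to\infty$, by density of trigonometric polynomials. So for large $M$ the terms $z^M-\eta z^{2M}\bar u$ also contribute at most $\sigma\eta/3$. Now \eqref{eq:u} finishes the proof.
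\end{proof}

The next lemma says that for unimodular functions the defects add up quadratically under tensor products, even in $L^q$.

\begin{lem}\label{power}
Let $2\le q<\infty$, let $f$ be unimodular on $\T$, and suppose that $n\|Pf\|_{2q}^2\le\tau\le1$. Then
\beq \left\|f^{\otimes n}-(f-Pf)^{\otimes n}\right\|_{L^q\p{\T^n}}^q\lesssim_q\tau^{1/2}.\eeq
\end{lem}
\begin{proof}
Put $r=2q$, $y=f-Pf$ and $\zeta=\bar fPf$. Then $|y|=|1-\zeta|$ and $\E\zeta=\|Pf\|_2^2\ge0$. Integrating the elementary inequality
\beq |1-\zeta|^r\le1-r\,\mathrm{Re}\,\zeta+C_r\p{|\zeta|^2+|\zeta|^r}\eeq
and using $\|Pf\|_r\le1$, we get $\|y\|_r^r\le1+2C_r\|Pf\|_r^2$. Hence $\|y^{\otimes n}\|_r^r\le\e^{2C_r}$, and the difference $F=f^{\otimes n}-y^{\otimes n}$ satisfies $\|F\|_{2q}\lesssim_q1$. As $y^{\otimes n}$ is an orthogonal projection of $f^{\otimes n}$,
\beq \|F\|_2^2=1-\p{1-\|Pf\|_2^2}^n\le\tau.\eeq
Finally, $\|F\|_q^q\le\|F\|_2\|F\|_{2q-2}^{q-1}$ by the Cauchy--Schwarz inequality.
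\end{proof}

\section{Retraction theorems}
We will retract from the pair
\beq \mathcal Y_m=\p{\p{U^1_m\cap\hall{1}}\p{\T^m},\ U^1_m\p{\T^m}},\eeq
which treats the analytic and the non-analytic case at once. A subspace of $\CC^G$, where $G$ is a finite abelian group, is called \emph{translation invariant} if it is spanned by characters. We deal with such subspaces first.

\begin{thm}\label{abelian}
Let $X\subseteq\CC^G$ be translation invariant, $q<\infty$ and $\varepsilon>0$. Then $X$ is an $(\varepsilon,q)$-retract of $\mathcal Y_n$ for some $n$.
\end{thm}
\begin{proof}
We may assume that $q\ge2$. Let $X$ be spanned by $\Lambda\subseteq\widehat G$, put $N=|G|$, and use the characters as the basis $\p{g_a}$. For a small $\sigma\le1/2$, take $\eta$ and $h$ from Lemma \ref{defect} with $r=2q$. Choose an integer $n$ with
\beq\label{eq:n} 1/\sigma\le n\eta^2\le2/\sigma.\eeq
On $S=\T^n$ (the factor $S_0$ is a point), consider the substitution
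\beq J_0g(t)=g\p{\pi_1\p{t_1}+\ldots+\pi_1\p{t_n}}\prod_jh\p{t_j},\eeq
for which $J_0\gamma=h_\gamma^{\otimes n}$. We check the assumptions of Lemma \ref{criterion}.

Let $\gamma\in\Lambda$. Then $n\|Ph_\gamma\|_{2q}^2\le n\sigma^2\eta^2\le2\sigma$. The function $y_\gamma=\p{h_\gamma-Ph_\gamma}^{\otimes n}$ is analytic and of mean zero in each variable, and Lemma \ref{power} gives
\beq\label{eq:a} \|y_\gamma-J_0\gamma\|_q^q\lesssim_q\sigma^{1/2}.\eeq

Let $\gamma\notin\Lambda$ and $\mu_\gamma=\E\overline{h_\gamma}$. Since $\E h_\gamma=\E Ph_\gamma$, we have $|\mu_\gamma|\ge\eta/2$. Put
\beq w_{\gamma,j}(t)=\frac1{n\mu_\gamma}\prod_{i\ne j}h_\gamma\p{t_i},\qquad \phi_j\p{t_j}=\frac1n\p{\frac{\overline{h_\gamma\p{t_j}}}{\mu_\gamma}-1}_{\gamma\notin\Lambda}.\eeq
A bounded function independent of $t_j$ annihilates $U^1_n\p{\T^n}$, so (b) holds. Condition (c) follows from
\beq \sum_jw_{\gamma,j}-h_\gamma^{\otimes n}=h_\gamma^{\otimes n}\cdot\frac1n\sum_j\p{\frac{\overline{h_\gamma\p{t_j}}}{\mu_\gamma}-1}.\eeq
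The vectors $\phi_j$ are independent and of mean zero, with $\|\phi_j\|_\infty\le3N^{1/2}/(n\eta)$. Also $\|w_{\gamma,j}\|_\infty\le2/(n\eta)$. By \eqref{eq:n},
\beq\label{eq:d} \E|\Phi|^2\le9N\sigma,\qquad\sum_j\|w_{\gamma,j}\|_\infty\|\phi_j\|_\infty\le6N^{1/2}\sigma.\eeq
The bounds in \eqref{eq:a} and \eqref{eq:d} involve neither $\eta$ nor $n$. So (a) and (d) hold once $\sigma$ is small enough in terms of $N$, $q$ and $\varepsilon$.
\end{proof}

The reduction of the general case to this one goes through an intermediate class. An action of a finite group $\Gamma$ on $\Omega$ induces unitary operators $T_\gamma g(\omega)=g\p{\gamma^{-1}\omega}$. Call $X\subseteq\CC^\Omega$ \emph{central} if, for some such action, $X$ is invariant and the orthogonal projection onto $X^\perp$ is a linear combination of the operators $T_\gamma$. The group need not be abelian.

\begin{prop}\label{determinant}
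For any $\varepsilon>0$, every subspace $X\subseteq\CC^\Omega$ is an $(\varepsilon,\infty)$-retract of a central one.
\end{prop}
\begin{proof}
The zero subspace is central, so let $X\ne0$. We first arrange that $X$ has a basis of unimodular functions. Take a basis $\p{f_b}$ with $|f_b|\le1$. Every point of the closed unit disc is the midpoint of two points of the circle, so there are functions $f_b'$ with $|f_b\pm f_b'|=1$. Let $\widetilde X$ be the span of the unimodular functions
\beq (\omega,s)\mapsto f_b(\omega)\pm sf_b'(\omega)\eeq
on $\Omega\times\{-1,1\}$, with both signs included. The natural inclusion and the averaging over $s$ make $X$ a $(0,\infty)$-retract of $\widetilde X$.

So assume that $X$ has a unimodular basis $\xi_1,\ldots,\xi_k$, and let $\xi_b^*\in X$ satisfy $\langle\xi_b^*,\xi_c\rangle=\one_{b=c}$. Put
\beq S=\Omega\times\p{\Omega^k}^n=\Omega^{nk+1},\eeq
and let the symmetric group $\Gamma$ permute the $nk+1$ coordinates. For a set $A$ of $k+1$ coordinates, the operator
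\beq \Alt_A=\frac1{(k+1)!}\sum_{\gamma\in\mathrm{Sym}(A)}\mathrm{sgn}(\gamma)\,T_\gamma\eeq
is the orthogonal projection onto the functions antisymmetric in these coordinates. Define
\beq Y=\bigcap_A\ker\Alt_A=\ker C,\qquad C=\sum_A\Alt_A.\eeq
The operator $C$ is self-adjoint and commutes with the action. Hence $Y$ is invariant, and the projection onto $Y^\perp$ is a polynomial in $C$. Thus $Y$ is central.

Let $\Psi=\xi_1\otimes\ldots\otimes\xi_k$, a unimodular function on $\Omega^k$, and consider the substitution
\beq J_0g\p{\omega_0,x_1,\ldots,x_n}=g\p{\omega_0}\prod_j\Psi\p{x_j}.\eeq
For $g\in X$ this is a tensor product of elements of $X$. Any $k+1$ of them are linearly dependent, so every $\Alt_A$ annihilates it. Hence $J_0X\subseteq Y$, and condition (a) of Lemma \ref{criterion} holds with no error.

For $a>k$, define
\beq D_a\p{\omega_0,\ldots,\omega_k}=\det\begin{pmatrix}
g_a\p{\omega_0}&\cdots&g_a\p{\omega_k}\\
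\xi_1^*\p{\omega_0}&\cdots&\xi_1^*\p{\omega_k}\\
\vdots&&\vdots\\
\xi_k^*\p{\omega_0}&\cdots&\xi_k^*\p{\omega_k}
\end{pmatrix},\eeq
with rows and columns numbered from $0$. Since $g_a\perp X$, integrating the column $c\ge1$ against $\overline{\xi_c\p{\omega_c}}$ turns it into the $c$-th unit vector. Therefore
\beq\label{eq:cramer} \E_{x\in\Omega^k}D_a\p{\omega_0,x}\overline{\Psi(x)}=g_a\p{\omega_0}.\eeq
Put
\begin{align}
w_{a,j}&=\frac1nD_a\p{\omega_0,x_j}\prod_{i\ne j}\Psi\p{x_i},\\
\phi_j\p{x_j}&=\frac1n\p{D_a\p{\omega,x_j}\overline{\Psi\p{x_j}}-g_a(\omega)}_{a>k,\ \omega\in\Omega}.
\end{align}
If $b$ depends neither on $\omega_0$ nor on $x_j$, then $bw_{a,j}$ is antisymmetric in the $k+1$ coordinates $\p{\omega_0,x_j}$. So it is orthogonal to $Y$, which is (b). The function $\sum_jw_{a,j}-J_0g_a$ equals $\prod_j\Psi\p{x_j}$ times the coordinate $\p{a,\omega_0}$ of $\Phi$, which gives (c). Finally, $\|w_{a,j}\|_\infty,\|\phi_j\|_\infty\lesssim_X1/n$, and the $\phi_j$ are independent and of mean zero by \eqref{eq:cramer}. Thus $\E|\Phi|^2\lesssim_X1/n$, and (d) holds for large $n$.
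\end{proof}

\begin{prop}\label{walk}
For any $\varepsilon>0$, every central subspace $X\subseteq\CC^\Omega$ is an $(\varepsilon,\infty)$-retract of a translation invariant one.
\end{prop}
\begin{proof}
Write the projection onto $X^\perp$ as $Q=|\Gamma|^{-1}\sum_\gamma c_\gamma T_\gamma$. Fix $0<\eta\le1$ with $\eta|c_\gamma|\le1$ for all $\gamma$, and write $\eta c_\gamma$ as the mean of two unimodular numbers $\lambda_{\gamma,1},\lambda_{\gamma,2}$. For $d=(\gamma,i)$ in the set $D=\Gamma\times\{1,2\}$, put $V(d)=\lambda_{\gamma,i}T_\gamma$. These operators are unitary, preserve $X$ and $X^\perp$, and satisfy
\beq\label{eq:V} \E_dV(d)=\E_dV(d)^{-1}=\eta Q.\eeq
For $x=\p{d_1,\ldots,d_n}\in D^n$, let $W(x)=V\p{d_1}\cdots V\p{d_n}$. Let $W_l(x)$ be the same product with the $l$-th factor omitted, and put
\beq W'(x)=\frac1{n\eta}\sum_{l=1}^nW_l(x).\eeq
With $A_l=V\p{d_1}\cdots V\p{d_{l-1}}$, we have
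\beq \p{W'-W}W^{-1}=\frac1{n\eta}\sum_{l=1}^nA_l\p{V\p{d_l}^{-1}-\eta\,\id}A_l^{-1}.\eeq
By \eqref{eq:V}, the restrictions of the summands to $X^\perp$ are martingale differences. Each has Hilbert--Schmidt norm at most $2N^{1/2}$. So the Hilbert--Schmidt norm $\psi(x)$ of the restriction of $W'(x)-W(x)$ to $X^\perp$ satisfies
\beq\label{eq:psi} \E\psi^2\le\frac{4N}{n\eta^2},\qquad\|\psi\|_\infty\le\frac{2N^{1/2}}\eta.\eeq

Let $S=\Omega\times\p{D^n}^n$, and let $Y\subseteq\CC^S$ consist of the functions of mean zero in each of the $n^2$ variables from $D$. If we identify the sets $\Omega$ and $D$ with cyclic groups, then $Y$ is spanned by the characters which are nontrivial on every copy of $D$. So $Y$ is translation invariant. Define
\beq J_0g\p{\omega,x_1,\ldots,x_n}=\p{W\p{x_1}\cdots W\p{x_n}g}(\omega).\eeq
For fixed $x_1,\ldots,x_n$, the product is a unimodular multiple of some $T_\gamma$, so $J_0$ is a substitution. Let $g\in X$. Averaging over one variable from $D$ replaces one factor $V$ by $\eta Q$, and this factor acts on a vector in $X$. Hence $J_0X\subseteq Y$, which is (a).

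For $a>k$, put
\begin{align}
w_{a,j}&=\frac1n\p{W\p{x_1}\cdots W\p{x_{j-1}}W'\p{x_j}W\p{x_{j+1}}\cdots W\p{x_n}g_a}(\omega),\\
\phi_j\p{x_j}&=\frac{N^{1/2}}n\psi\p{x_j}.
\end{align}
The function $w_{a,j}$ is a sum of $n$ terms, each independent of one of the variables forming $x_j$. This gives (b). Condition (c) holds because the operators $W\p{x_i}$ are unitary and preserve $X^\perp$, and $\|\cdot\|_\infty\le N^{1/2}\|\cdot\|_2$ on $\Omega$. Lastly, $\|w_{a,j}\|_\infty\le N^{1/2}/(n\eta)$, so \eqref{eq:psi} yields
\beq \E|\Phi|\le\frac{2N}{\eta n^{1/2}},\qquad\sum_j\|w_{a,j}\|_\infty\|\phi_j\|_\infty\le\frac{2N^{3/2}}{n\eta^2}.\eeq
As $\eta$ is fixed, (d) holds for large $n$.
\end{proof}

\begin{thm}\label{main}
Let $\Omega$ be a finite set, $X\subseteq\CC^\Omega$ any linear subspace, $1\le q<\infty$ and $\varepsilon>0$. For all sufficiently large $m$, the space $X$ is an $(\varepsilon,q)$-retract of $\mathcal Y_m$ and of each of the spaces \eqref{eq:three}. It is also an $(\varepsilon,q)$-retract of $\hall{1}\p{\T^\N}$.
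\end{thm}
\begin{proof}
Composing Propositions \ref{determinant} and \ref{walk} with Theorem \ref{abelian}, each used with a smaller $\varepsilon$, we obtain operators $J,R$ for $\mathcal Y_m$ with one value of $m$. To pass from $m$ to $m+1$, replace them by
\beq g\mapsto Jg\otimes z,\qquad f\mapsto R\p{\int_\T f(\cdot,t)\e^{-2\pi it}\,\mathrm dt}.\eeq
Let $\E_m$ be the conditional expectation onto the first $m$ variables. It maps $U^1_m\p{\T^\N}$ into $U^1_m\p{\T^m}$, so $J$ and $R\E_m$ serve for the last two spaces in \eqref{eq:three}. Multiplication by $\chi=z^{\otimes m}$ maps $\hall{1}\p{\T^m}$ onto $\p{U^1_m\cap\hall{1}}\p{\T^m}$. Hence $g\mapsto\bar\chi Jg$ and $f\mapsto R\p{\chi\E_mf}$ serve for the two Hardy spaces.
\end{proof}

The proof gives no useful estimate of $m$, and we do not determine the rate of growth of the constants in Theorem \ref{known}.

\section{Geometry and interpolation of $\hall{p}\p{\T^\N}$}
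In this section $\hall{p}$ and $L^p/\hall{p}$ are taken over $\T^\N$. We begin with parts (i) and (ii) of Theorem \ref{intro}.

\begin{cor}\label{local}
Let $1\le p<\infty$ and $\varepsilon>0$. Every finite-dimensional subspace of $L^p$ is a $(1+\varepsilon)$-summand of $\hall{p}$. Every finite-dimensional normed space is a $(1+\varepsilon)$-summand of $L^1/\hall{1}$, and also of $L^1/Y$ for $Y$ as in \eqref{eq:three} and all sufficiently large $m$.
\end{cor}
\begin{proof}
A sufficiently fine dyadic conditional expectation maps a given finite-dimensional subspace of $L^p[0,1]$ almost isometrically onto some $X\subseteq L^p(\Omega)$. Apply Theorem \ref{main} with $q=p$, and restrict $J$ to $X$ and $R$ to $\hall{p}$.

Now let $E$ be a finite-dimensional normed space. Send the normalized atoms of $L^1(\Omega)$ to the points of a fine net in the unit sphere of $E$, and let $X$ be the kernel of the resulting operator. Then $L^1(\Omega)/X$ is almost isometric to $E$. The operators of Theorem \ref{main} preserve the subspaces, so they pass to the quotients.
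\end{proof}

Suppose that $\ell^\infty_k$ and $\ell^2_k$ are $2$-summands of a space $Z$. Then the cotype $r$ constant of $Z$ is at least $k^{1/r}/2$. The identity of $\ell^2_k$ has $1$-summing norm at least $k^{1/2}$, so the corresponding operator $R:Z\to\ell^2_k$ has $1$-summing norm at least $k^{1/2}\|R\|/2$. Together with the closed graph theorem, this gives the remaining assertions of Theorem \ref{intro}(ii).

For part (iii) we use the following known result.

\begin{thm}[Davie \cite{Da}, Szankowski \cite{Sz}]\label{noap}
For $1\le r<\infty$, $r\ne2$, the space $\ell^r$ has a closed subspace without the approximation property.
\end{thm}

Since $\ell^{3/2}$ embeds in $L^1$, it follows that every $L^p$ with $1\le p<\infty$, $p\ne2$, has a separable reflexive subspace without the approximation property.

\begin{thm}\label{dual}
Let $Z$ be a separable Banach space and $\varepsilon>0$. Then $Z^*$ is a $(1+\varepsilon)$-summand of $\p{L^1/\hall{1}}^*$. If $Z\subseteq L^1$, then $Z^*$ is a $(1+\varepsilon)$-summand of $\p{\hall{1}}^*$. In particular, both of these duals fail the approximation property.
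\end{thm}
\begin{proof}
We first show that $\ell^1\p{\hall{1}}$ and $\ell^1\p{L^1/\hall{1}}$ are summands of $\hall{1}$ and $L^1/\hall{1}$ respectively, with constants arbitrarily close to $1$. Take disjoint arcs $I_j\subset\T$, $j\ge1$, and a small $\delta>0$. Choose trigonometric polynomials $p_j$ within $2^{-j}\delta$ of $\one_{I_j}/|I_j|$ in $L^1$, and integers $M_j$ such that $z^{M_j}p_j$ is analytic. Define $J:\ell^1\to H^1(\T)$ and $R_0:L^1(\T)\to\ell^1$ by
\beq J\alpha=\sum_j\alpha_jz^{M_j}p_j,\qquad R_0f=\p{\int_{I_j}fz^{-M_j}\,\mathrm dt}_j.\eeq
Then $\|J\|\le1+\delta$, $\|R_0\|\le1$ and $\|R_0J-\id\|\le\delta$. Put $R=\p{R_0J}^{-1}R_0$. By Fubini's theorem, tensoring $J$ and $R$ with the identity of $L^1\p{\T^\N}$ preserves their norms. The resulting operators map $\ell^1\p{\hall{1}}$ and $\hall{1}\p{\T\times\T^\N}$ into each other, which proves the claim.

The rest is Johnson's argument \cite{Joh}. Let $Z_j$ be increasing finite-dimensional subspaces of $Z$ with dense union. By Corollary \ref{local} and the claim, $\big(\bigoplus_jZ_j\big)_{\ell^1}$ is a $(1+\varepsilon)$-summand of $L^1/\hall{1}$, and of $\hall{1}$ if $Z\subseteq L^1$. Its dual $\big(\bigoplus_jZ_j^*\big)_{\ell^\infty}$ has $Z^*$ as a $1$-summand. Indeed, a functional is sent to the sequence of its restrictions, and a bounded sequence of functionals is sent to its pointwise limit on $\bigcup_jZ_j$ along a free ultrafilter.

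Finally, take $Z\subseteq L^1$ without the approximation property. Then $Z^*$ fails this property too, and so does every space of which $Z^*$ is a summand.
\end{proof}

Recall that a space has the \emph{uniform approximation property} if there are a constant $\lambda$ and a function $k(d)$ such that every $d$-dimensional subspace is fixed pointwise by an operator of norm at most $\lambda$ and rank at most $k(d)$.

\begin{cor}
For $1\le p<\infty$, $p\ne2$, the space $\hall{p}$ fails the uniform approximation property.
\end{cor}
\begin{proof}
Suppose that it has this property. Let $Z\subseteq L^p$ be separable, reflexive and without the approximation property, and let $Z_j$ be as in the previous proof. Fix $i$ and put $d=\dim Z_i$. Each $Z_j$ is a $2$-summand of $\hall{p}$. So for $j\ge i$ there is $A_j:Z_j\to Z_j$, of norm at most $2\lambda$ and rank at most $k(d)$, which fixes $Z_i$ pointwise.

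The pointwise weak limit of the $A_j$ along a free ultrafilter extends to an operator $A$ on $Z$ of norm at most $2\lambda$, which fixes $Z_i$ pointwise. Its rank is at most $k(d)$, because all determinants $\det\p{z_a^*\p{Az_b}}$ of size $k(d)+1$ vanish. Letting $i\to\infty$, we get a bounded sequence of finite rank operators converging pointwise to the identity of $Z$. This is a contradiction.
\end{proof}

This completes the proof of Theorem \ref{intro}. We end with the interpolation property on which \cite{Xu,R1,R2} rely. A subcouple $\p{Y_0,Y_1}$ of $\p{Z_0,Z_1}$ is \emph{$K$-closed} with constant $C$ if any decomposition $f=f_0+f_1$, $f_i\in Z_i$, of an element of $Y_0+Y_1$ can be replaced by $f=f_0'+f_1'$ with $f_i'\in Y_i$ and $\|f_i'\|_{Z_i}\le C\|f_i\|_{Z_i}$. In the next statement, the case $p_0\ne p_1$ is already a consequence of \cite{An}. The exponents considered in \cite[Section 4]{R2} are $p_0=p_1=r_0=1$, $r_1=2$.

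\begin{thm}
Let $1\le p_0,p_1<\infty$ and $1\le r_0,r_1\le\infty$. The couple $\p{\hall{p_0}\p{\ell^{r_0}},\hall{p_1}\p{\ell^{r_1}}}$ is $K$-closed in $\p{L^{p_0}\p{\ell^{r_0}},L^{p_1}\p{\ell^{r_1}}}$ only if $p_0=p_1$ and $r_0=r_1$.
\end{thm}
\begin{proof}
We first note that for $1\le s_0<s_1\le\infty$, the subspaces $X\subseteq\CC^\Omega$ are not $K$-closed in $\p{L^{s_0}(\Omega),L^{s_1}(\Omega)}$ with a common constant $C$. Take $1/s_1<\alpha<1/s_0$ and $N=|\Omega|$, and let $X$ be spanned by $f=f_0+f_1$, where $f_0=N^\alpha\one_{\{\omega\}}$ and $f_1=1$. Every decomposition within $X$ has the form $f=cf+(1-c)f$, so
\beq 1\le C\p{\frac{\|f_0\|_{s_0}}{\|f\|_{s_0}}+\frac{\|f_1\|_{s_1}}{\|f\|_{s_1}}}\le C\p{N^{\alpha-1/s_0}+N^{1/s_1-\alpha}}.\eeq
This fails for large $N$.

Suppose now that the couple in the statement is $K$-closed with constant $C$. Given $X$ and $d$, we may apply $J$ from Theorem \ref{main}, decompose, project onto the first $d$ coordinates and apply $R$. This shows that $X\otimes\CC^d$ is $K$-closed in $\p{L^{p_0}\p{\Omega,\ell^{r_0}_d},L^{p_1}\p{\Omega,\ell^{r_1}_d}}$ with constant $2C$. Taking $d=1$, we get $p_0=p_1$.

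Next let $X\subseteq\CC^G$ be translation invariant and $d=|G|$. Rescaling the two norms does not affect the constant, so we may replace $\ell^{r_i}_d$ by $L^{r_i}(G)$. Given $f=f_0+f_1\in X$, apply the above to the function $f(x+y)=f_0(x+y)+f_1(x+y)$. We obtain
\beq f(x+y)=F_0(x,y)+F_1(x,y),\qquad\|F_i\|_{L^{p_i}\p{L^{r_i}}}\le2C\|f_i\|_{r_i},\eeq
with $F_i(\cdot,y)\in X$ for all $y$. Put
\beq f_i'(t)=\E_yF_i(t-y,y)=\E_xF_i(x,t-x).\eeq
Then $f=f_0'+f_1'$. The first formula shows that $f_i'\in X$, and the second that $\|f_i'\|_{r_i}\le2C\|f_i\|_{r_i}$. Thus all translation invariant subspaces are $K$-closed in $\p{L^{r_0},L^{r_1}}$ with constant $2C$. By Propositions \ref{determinant} and \ref{walk}, all subspaces are $K$-closed with constant $4C$. Hence $r_0=r_1$.
\end{proof}

\end{document}
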